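\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\tw}{tw}
\newcommand{\sm}{\setminus}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\hF}{\widehat F}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\begin{minipage}[c]{0.82\textwidth}\em #2\end{minipage}\end{equation}}

\begin{document}

\title{The approximability of boxicity on graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The boxicity of a graph is the smallest dimension in which it is an intersection graph of axis-parallel boxes. Bruhn, Chopin, Joos and Schaudt approximated boxicity within an additive error of~$1$ in linear time on graphs of bounded pathwidth, and asked whether the same can be done for bounded treewidth.

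We show that it cannot, and that the best approximation ratio is~$2$. Under the Exponential Time Hypothesis, no algorithm with running time $n^{o(\log\log n)}$ distinguishes boxicity at most~$d$ from boxicity at least $2d-124$, even if $d$ and the treewidth are fixed. Excluding polynomial time requires only $\mathrm{FPT}\neq\mathrm{W}[1]$.

Both the gap and the running time are tight. For bounded treewidth, a representation of dimension at most $2\bx(G)+1$ can be found in linear time, and one of dimension at most $\bx(G)+1$ in time $n^{O(\log\log n)}$.
\end{abstract}

\section{Introduction}

The \emph{boxicity} $\bx(G)$ of a graph $G$ is the least $d$ for which the vertices can be assigned axis-parallel boxes in $\mathbb R^d$ that intersect exactly when the vertices are adjacent. The notion is due to Roberts~\cite{Rob69}. Deciding whether $\bx(G)\le d$ is NP-complete for each fixed $d\geq 2$~\cite{Yan82,Kra94}, so the search for algorithms has concentrated on structural parameters.

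Treewidth is the obvious candidate, since $\bx(G)\le\tw(G)+2$ by a theorem of Chandran and Sivadasan~\cite{CS07}. Adiga, Chitnis and Saurabh~\cite{ACS10} conjectured that the exact problem is nevertheless hard for bounded treewidth. For the more restrictive parameter pathwidth, Bruhn, Chopin, Joos and Schaudt~\cite{BCJS16} gave a fixed-parameter algorithm that misses the boxicity by at most~$1$. They asked whether it can be lifted to treewidth.

We answer this question and determine the best approximation ratio for bounded treewidth. Throughout, $n$ is the number of vertices and ETH is the Exponential Time Hypothesis. Our main result is the following.

\begin{theorem}\label{hardthm}
For every $d\geq 125$ there is a $w$ such that, unless ETH fails, no algorithm with running time $n^{o(\log\log n)}$ distinguishes between
\[
\bx(G)\le d\qquad\text{and}\qquad\bx(G)\ge 2d-124
\]
on graphs $G$ of treewidth at most~$w$. No polynomial-time algorithm does so unless $\mathrm{FPT}=\mathrm W[1]$.
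\end{theorem}

In particular, for all $\varepsilon>0$ and $c$, the guarantee $(2-\varepsilon)\bx(G)+c$ is out of reach for some fixed treewidth. The gap in Theorem~\ref{hardthm} is best possible up to the additive constant.

\begin{theorem}\label{twothm}
There is an algorithm that, given a graph $G$, finds a box representation of dimension at most $2\bx(G)+1$ in time $f(\tw(G))\cdot n$, for a computable function~$f$.
\end{theorem}

The time bound in Theorem~\ref{hardthm} is best possible, too.

\begin{theorem}\label{onethm}
For every fixed $w$, a box representation of dimension at most $\bx(G)+1$ of a graph $G$ of treewidth at most $w$ can be found in time $n^{O(\log\log n)}$.
\end{theorem}

Thus, under ETH, the asymptotic approximation ratio stays at $2$ all the way from linear time to time $n^{o(\log\log n)}$, and drops to $1$ at time $n^{O(\log\log n)}$. The additive error changes just as abruptly. Answering $w+2$ on every graph of treewidth at most $w$ gives an error of $O(w)$, and below the threshold this order of magnitude cannot be improved.

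\begin{corollary}\label{addcor}
For every sufficiently large fixed $w$, no algorithm with running time $n^{o(\log\log n)}$ computes a number between $\bx(G)$ and $\bx(G)+w/50$ for all graphs $G$ of treewidth at most $w$, unless ETH fails. No polynomial-time algorithm does so unless $\mathrm{FPT}=\mathrm W[1]$.
\end{corollary}

Why should a tree be so much harder than a path? Along a path decomposition, one additional dimension can separate every vertex from all vertices that were forgotten earlier. In a tree this fails. The intersection of any number of boxes in $\eta$ dimensions is determined by $2\eta$ of them, and a graph of bounded treewidth can branch over all ways of remembering $2\eta$ vertices. On one of the branches, the additional dimensions are then useless. A branch has room for about $\log n$ vertices, whose relative order encodes about $\log n\log\log n$ bits. This accounts for the running time. The factor~$2$ comes from the chromatic number of Kneser graphs.

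\medskip
Table~\ref{maptab} places our results among earlier ones. In general graphs, boxicity cannot be approximated within a factor of $n^{1-\varepsilon}$ unless $\mathrm{NP}=\mathrm{ZPP}$~\cite{CLN13}. It is fixed-parameter tractable in the vertex cover number~\cite{ACS10}, the twin cover number~\cite{Gan11} and the cluster vertex deletion number~\cite{BCJS16}. Recently, Depian et al.~\cite{DGGGW26} added treedepth to this list. Adiga et al.~\cite{ACS10} obtained the guarantee $2\bx(G)+2$ with the feedback vertex number as parameter; see also~\cite{ABC12}. Theorem~\ref{twothm} extends this to treewidth.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\hline
Parameter & Time for fixed parameter & Dimension & Source\\
\hline
treedepth & linear & $\bx(G)$ & \cite{DGGGW26}\\
pathwidth & linear & $\bx(G)+1$ & \cite{BCJS16}\\
feedback vertex number & polynomial & $2\bx(G)+2$ & \cite{ACS10}\\
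treewidth & linear & $2\bx(G)+1$ & Th.~\ref{twothm}\\
treewidth & $n^{o(\log\log n)}$ & not $(2-\varepsilon)\bx(G)+c$ & Th.~\ref{hardthm}\\
treewidth & $n^{O(\log\log n)}$ & $\bx(G)+1$ & Th.~\ref{onethm}\\
\hline
\end{tabular}
\caption{Guarantees for boxicity. The lower bound assumes ETH.}\label{maptab}
\end{table}

Few natural problems are known to be tractable for pathwidth but hard for treewidth; the first was the Grundy number~\cite{BKLMO22}. Approximating boxicity within an additive error of $1$ is another. Here the hardness occurs already for a fixed value of the treewidth.

Three ideas that we use have earlier sources. Both algorithms spend one dimension on recording the decomposition, as in~\cite{BCJS16}, and Theorem~\ref{onethm} is a rather direct consequence of that method. The branching argument is related to work of Dujmovi\'c, Joret, Morin, Norin and Wood~\cite[Section~8]{DJMNW18}, who use graphs of bounded treewidth to force large cliques in all supergraphs of a given boxicity. Finally, bounding boxicity from below by colouring incompatible non-edges goes back to Cozzens and Roberts~\cite{CR83}.

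\medskip
Section~\ref{sec:prelim} fixes notation and lists the results we rely on. Theorems~\ref{hardthm}--\ref{onethm} are proved in Sections~\ref{sec:hard}--\ref{sec:one}, and Section~\ref{sec:disc} contains open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graph terminology.}
We write $[k]=\{1,\dots,k\}$. For tree decompositions and parameterized complexity we refer to~\cite{CFK15}. A tree decomposition of width $\tw(G)$ can be computed in time $f(\tw(G))\cdot n$~\cite{Bod96}.

For a family $\cL$ of non-empty sets, let $\chi(\cL)$ be the least number of colours needed to colour its members so that disjoint members receive different colours.

\begin{theorem}[Lov\'asz~\cite{Lov78}]\label{kneserthm}
If $\rho\ge 2s$ and $\cL$ consists of all $s$-element subsets of $[\rho]$, then $\chi(\cL)=\rho-2s+2$.
\end{theorem}

\paragraph{Boxes.}
A \emph{$d$-box} is a product of $d$ compact intervals, which may be single points. Suppose that every vertex $v$ has been assigned a box, with interval $[\ell_j(v),r_j(v)]$ in dimension~$j$. We write $u<_jv$ if $r_j(u)<\ell_j(v)$. If $u<_jv$ or $v<_ju$, then $u$ and $v$ are \emph{separated} in dimension~$j$; otherwise they \emph{meet} in dimension~$j$. The assignment is a \emph{box representation} if two vertices are adjacent exactly when they meet in all dimensions.

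\begin{theorem}[Chandran and Sivadasan~\cite{CS07}]\label{csthm}
Every graph $G$ satisfies $\bx(G)\le\tw(G)+2$.
\end{theorem}

We use two elementary facts repeatedly.

\begin{lemma}\label{intlem}
Let $u<_jv$. Then the following hold in dimension~$j$.
\begin{enumerate}[\rm(i)]
\item Any two vertices that meet both $u$ and $v$ meet each other.
\item If $u'$ meets $u$, if $v'$ meets $v$, and if $u'$ and $v'$ are separated, then $u'<_jv'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), both intervals contain $r_j(u)$. In (ii) we have $\ell_j(u')\le r_j(u)<\ell_j(v)\le r_j(v')$, which excludes $v'<_ju'$.
\end{proof}

\paragraph{Complexity assumptions.}
ETH implies that 3-\textsc{Sat} with $N$ variables cannot be solved in time $2^{o(N)}$~\cite{IPZ01}. The assumption $\mathrm{FPT}\ne\mathrm W[1]$ is equivalent to the statement that \textsc{Clique}, parameterized by the size of the clique, is not fixed-parameter tractable. In the problem $k\times k$ \textsc{Clique} we are given a graph on $[k]\times[k]$ and ask for a clique of the form $\{(t,\pi(t)):t\in[k]\}$, where $\pi\colon[k]\to[k]$.

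\begin{theorem}[Lokshtanov, Marx and Saurabh~\cite{LMS18}]\label{lmsthm}
Unless ETH fails, $k\times k$ \textsc{Clique} cannot be solved in time $2^{o(k\log k)}$.
\end{theorem}

\paragraph{Problem definition.}
We reduce from a slightly more general problem. A \emph{grid instance} $(k,\cN)$ consists of an integer $k\ge2$ and a family $\cN$ of non-empty subsets of $[k]\times[k]$. The members of $\cN$ are called \emph{nogoods} and their elements \emph{cells}. A \emph{solution} is a map $\pi\colon[k]\to[k]$ such that every nogood contains a cell $(t_1,t_2)$ with $\pi(t_1)\ne t_2$. We put $\|\cN\|=1+\sum_{N\in\cN}|N|$.

\section{Proof of Theorem~\ref{hardthm}}\label{sec:hard}

We derive Theorem~\ref{hardthm} and Corollary~\ref{addcor} from the following reduction.

\begin{lemma}\label{mainlem}
Fix an integer $\rho$ and a non-empty family $\cL$ of $11$-element subsets of $[\rho]$. Given a grid instance $(k,\cN)$, one can construct, in time polynomial in $2^k\|\cN\|$, a graph $G$ of treewidth at most $4\rho+2|\cL|+45$ such that
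\begin{enumerate}[\rm(i)]
\item if the instance has a solution, then $\bx(G)\le\rho+52$; and
\item if it has none, then $\bx(G)\ge\rho+\chi(\cL)$.
\end{enumerate}
\end{lemma}

The construction has three steps. First we encode the instance in $11$ dimensions. Then we unfold the resulting graph, so that any use of further dimensions is witnessed by a pair of vertices in a common bag. Finally we nest copies of the unfolded graph, one level for each member of $\cL$.

The first two steps concern a relaxed kind of representation. Let $F$ be a graph whose vertex set is partitioned into two classes $X$ and $Y$. A \emph{cross representation} of $F$ assigns boxes to the vertices so that adjacent vertices receive intersecting boxes, and non-adjacent vertices from different classes receive disjoint boxes. Nothing is required of non-adjacent vertices from the same class.

\begin{lemma}\label{baselem}
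Given a grid instance $(k,\cN)$, one can construct, in time polynomial in $k\|\cN\|$, a graph $F$ with classes $X,Y$ and a set $A\subseteq V(F)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $|A\cap X|=23$ and $|A\cap Y|=22$.
\item $F-A$ is a forest without edges between $X$ and $Y$.
\item $X\sm A$ has an enumeration $x_1,\dots,x_{3k}$ in which each $x_t$ has at most one earlier neighbour, and this neighbour is $x_{t-1}$ or $x_{t-2}$.
\item $F$ has a cross representation of dimension $11$ if and only if the instance has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
The idea is that $k$ vertices of $X$ draw the graph of $\pi$ in the first two dimensions. The vertices of $Y$ inspect single cells, which they locate by counting along two rulers. The third dimension selects the cell of a nogood that is inspected. The other eight dimensions separate pairs that are irrelevant.

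For each $j\in[11]$, let the \emph{$j$th frame} be a path $a_je_jf_jb_j$, with $a_j,b_j\in Y$ and $e_j,f_j\in X$. All vertices outside the frames are called \emph{inner}. The inner vertices of $X$ are
\begin{itemize}
\item two paths $m^1_1\dots m^1_k$ and $m^2_1\dots m^2_k$, the \emph{rulers};
\item a vertex $m^*$; and
\item \emph{points} $p_1,\dots,p_k$, where $p_t$ is adjacent to $m^1_t$ and to $m^*$.
\end{itemize}
The inner vertices of $Y$ are obtained as follows. For each nogood, with $g$ cells say, we add a path
\[
a_3\,q_1\,s_1\,q_2\dots s_{g-1}\,q_g\,b_3
\]
whose interior vertices are new. The $s_i$ are \emph{switches}. The $q_i$ are \emph{probes}, one for each cell of the nogood. For every probe $q$, with cell $(t_1,t_2)$, and each $j\in\{1,2\}$, we add a path
\[
y_1\,y_2\dots y_{t_j}\,q\,z_{t_j}\dots z_{k-1}\,z_k ,\qquad\text{where } y_1=a_j\text{ and }z_k=b_j.
\]
Its vertices other than $a_j$, $q$ and $b_j$ are new. We call this path the \emph{$j$-tether} of~$q$.

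We divide the inner vertices into eight \emph{channels} $c=4,\dots,11$, and give each channel a set $D(c)\subseteq[3]$. Congruences in the table are modulo~$3$.
\begin{center}
\begin{tabular}{llll}
\hline
$c$ & vertices in $X$ & vertices in $Y$ & $D(c)$\\
\hline
$4,5,6$ & $m^1_t$ with $t\equiv c$ & inner $y_t,z_t$ of $1$-tethers with $t\equiv c$ & $\{1\}$\\
$7,8,9$ & $m^2_t$ with $t\equiv c$ & inner $y_t,z_t$ of $2$-tethers with $t\equiv c$ & $\{2\}$\\
$10$ & $m^*$ & switches & $\{3\}$\\
$11$ & points & probes & $\{1,2,3\}$\\
\hline
\end{tabular}
\end{center}
Define the \emph{support} of a vertex $v$ by
\[
S(v)=\begin{cases}
\{j\}&\text{if $v$ lies in the $j$th frame,}\\
D(c)\cup\{c\}&\text{if $v\in X$ lies in channel $c$,}\\
D(c)\cup(\{4,\dots,11\}\sm\{c\})&\text{if $v\in Y$ lies in channel $c$.}
\end{cases}
\]
To complete $F$, for every $j\in[11]$ we join each vertex $v$ outside the $j$th frame to $e_j$ and $f_j$, and, if $j\notin S(v)$, also to $a_j$ and $b_j$. In particular, distinct frames are completely joined.

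Let $A$ consist of the frames and $m^*$. Then (a) and (b) hold, and the enumeration $m^1_1,p_1,\dots,m^1_k,p_k,m^2_1,\dots,m^2_k$ shows~(c). It remains to prove~(d).

\medskip
Suppose first that $\pi$ is a solution. In every nogood choose a cell $(t_1,t_2)$ with $\pi(t_1)\neq t_2$, and call its probe \emph{active}. In dimension $j$, every vertex $v$ with $j\notin S(v)$ receives the interval $[0,4k+8]$, and the $j$th frame receives
\[
a_j\colon[0,3],\quad e_j\colon[0,4k+4],\quad f_j\colon[4,4k+8],\quad b_j\colon[4k+5,4k+8].
\]
The remaining intervals are these.
\begin{itemize}
\item In dimension $j\in\{1,2\}$, the vertex $m^j_t$ receives $[4t,4t+4]$. Inner vertices $y_t$ and $z_t$ of $j$-tethers receive $[4t-5,4t-1]$ and $[4t+5,4t+9]$, respectively. A probe with cell $(t_1,t_2)$ receives $[4t_j-1,4t_j+5]$. The point $p_t$ receives $\{4t+2\}$ in dimension~$1$ and $\{4\pi(t)+2\}$ in dimension~$2$.
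\item In dimension $3$, the points and $m^*$ receive $\{6\}$. On the path of a nogood, the active probe receives $[3,4k+5]$, the inner vertices before it receive $[3,5]$, and those after it receive $[7,4k+5]$.
\item In dimension $c\ge4$, the vertices of $X$ in channel $c$ receive $\{4\}$, and the vertices of $Y$ in the other channels receive $\{5\}$.
\end{itemize}
Every interval in this list intersects $[4,4k+4]$ and hence meets $e_j$ and $f_j$ in its dimension~$j$. Consecutive vertices on rulers, tethers and paths of nogoods meet in all dimensions, and $p_t$ meets $m^1_t$ and $m^*$ in all dimensions. So all edges are represented.

Let $x\in X$ and $y\in Y$ be non-adjacent. If $x$ lies in the $j$th frame, then the pair is $f_j,a_j$ or $e_j,b_j$, and is separated in dimension~$j$. If $x$ is inner and $y\in\{a_j,b_j\}$, then $j\in S(x)$. The $j$th interval of $x$ is then contained in $[4,4k+4]$, and the pair is separated again. So let both be inner. If $x$ lies in channel $c$ and $y$ does not, they are separated in dimension~$c$.

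This leaves pairs from a common channel. In dimension $j$, an inner vertex $y_t$ of a $j$-tether meets $m^j_{t'}$ only if $t'\in\{t-2,t-1\}$, and an inner vertex $z_t$ does so only if $t'\in\{t+1,t+2\}$. In neither case is $t'\equiv t$. Dimension~$3$ separates the switches from $m^*$, and the inactive probes from the points. Finally, a probe meets $p_t$ in both of the first two dimensions only if its cell is $(t,\pi(t))$, which is not the case for an active probe. We have found a cross representation.

\medskip
Conversely, consider a cross representation of dimension $11$. For each $j$, take the set of dimensions that separate at least one of the pairs $a_j,f_j$ and $e_j,b_j$. These eleven sets are non-empty, and they are pairwise disjoint by Lemma~\ref{intlem}(i). So each consists of a single dimension. After renumbering and reflecting dimensions we have $a_j<_jf_j$, and Lemma~\ref{intlem}(ii) gives $e_j<_jb_j$. We claim that
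\claim{support}{non-adjacent vertices $u,v$ meet in each dimension $j\notin S(u)\cap S(v)$.}
Indeed, say $j\notin S(v)$. Then $v$ is adjacent to the whole $j$th frame. Hence $u$ lies outside this frame and is adjacent to $e_j$ and $f_j$. It follows that
\[
\ell_j(v)\le r_j(a_j)<\ell_j(f_j)\le r_j(u)\quad\text{and}\quad
\ell_j(u)\le r_j(e_j)<\ell_j(b_j)\le r_j(v),
\]
which proves~\eqref{support}.

By \eqref{support}, two vertices $x\in X$ and $y\in Y$ from the same channel $c$ are separated in a dimension from $D(c)$. Likewise, an inner vertex $x\in X$ with $j\in S(x)$ is separated from $a_j$ and from $b_j$ in dimension~$j$. As it meets $f_j$ and $e_j$, Lemma~\ref{intlem}(ii) yields
\begin{equation}\label{between}
a_j<_jx<_jb_j\qquad\text{for all inner $x\in X$ and all $j\in S(x)$.}
\end{equation}

Next we show that
\claim{tether}{if $q$ is a probe with cell $(t_1,t_2)$ and $j\in\{1,2\}$, then the $j$th interval of $q$ contains that of $m^j_{t_j}$.}
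Consider the $j$-tether of $q$. By \eqref{between} we have $y_1<_jm^j_1$. For $2\le t\le t_j$, the vertices $y_t$ and $m^j_t$ share a channel and are therefore separated in dimension~$j$. By Lemma~\ref{intlem}(ii) and induction, $y_t<_jm^j_t$ for all $t\le t_j$. In the same way, starting from $m^j_k<_jz_k$, we obtain $m^j_t<_jz_t$ for all $t\ge t_j$. As $q$ is adjacent to $y_{t_j}$ and $z_{t_j}$, claim~\eqref{tether} follows.

We now define $\pi$ by looking at dimension~$2$, where the intervals of the second ruler form a connected set. If $p_t$ meets some $m^2_{t'}$, put $\pi(t)=t'$ for one such~$t'$. Otherwise put $\pi(t)=1$ if $p_t$ lies to the left of the ruler, and $\pi(t)=k$ if it lies to the right. Then
\claim{hit}{every probe $q$ with cell $(t,\pi(t))$ meets $p_t$ in dimensions $1$ and $2$.}
In dimension $1$ this follows from \eqref{tether}, since $p_t$ is adjacent to $m^1_t$. In dimension~$2$ it follows in the same way if $p_t$ meets the ruler. If $p_t$ lies to the left of the ruler, then $a_2<_2p_t<_2m^2_1$ by~\eqref{between}, and $q$ meets both $a_2$ and $m^2_1$. The remaining case is symmetric.

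Finally, consider the path of a nogood. We have $a_3<_3m^*<_3b_3$, and each switch is separated from $m^*$ in dimension~$3$. So some probe $q$ on the path has one of its two path neighbours to the left of $m^*$ and the other to the right. Then $q$ contains $m^*$ in dimension~$3$, and thus meets every point in this dimension. On the other hand, $q$ is separated from every point in one of the first three dimensions. By \eqref{hit}, the cell of $q$ is not of the form $(t,\pi(t))$. Hence $\pi$ is a solution.
\end{proof}

The second step is exponential in $k$, but only polynomial in $\|\cN\|$.

\begin{lemma}\label{unfoldlem}
Fix $\rho\geq 1$, and let $F$ and $A$ be as in Lemma~\ref{baselem}. In time polynomial in $2^k|V(F)|$ one can construct a graph $\hF$ with classes $\hX,\hY$ and a set $\cT\subseteq\hX\times\hY$ of non-adjacent \emph{test pairs} with the following properties.
\begin{enumerate}[\rm(a)]
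\item $\hF[\hX]$ and $\hF[\hY]$ have treewidth at most $24$.
\item $\hF$ has a tree decomposition with bags of size at most $2\rho+48$ in which each test pair is contained in a bag.
\item If $F$ has a cross representation of dimension $11$, then so does $\hF$.
\item Suppose that $\hF$ has a cross representation of dimension $11+\eta$, where $0\le\eta\le\rho$, in which every test pair meets in each of the last $\eta$ dimensions. Then $F$ has a cross representation of dimension $11$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=3k$ and $\Sigma=[2\rho+1]$. The graph $\hF$ contains the set $A$, a copy $x_\sigma$ of $x_t$ for each word $\sigma\in\Sigma^t$ with $1\le t\le h$, and a copy $y_\sigma$ of each $y\in Y\sm A$ for each $\sigma\in\Sigma^h$. A copy belongs to the class that corresponds to the class of its original, and each vertex of $A$ counts as a copy of itself.

For $\sigma\in\Sigma^h$, the \emph{branch} $F_\sigma$ consists of $A$, the vertices $x_{\sigma'}$ for the non-empty prefixes $\sigma'$ of $\sigma$, and the vertices $y_\sigma$. Two vertices of $\hF$ are adjacent if they lie in a common branch and their originals are adjacent. Thus each branch induces a copy of $F$, and $|V(\hF)|\le|\Sigma|^h|V(F)|$.

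We think of the letters as registers, and of $x_\sigma$ as being written into the register named by the last letter of~$\sigma$. For a word $\sigma$ of length at most $h$, let $K_\sigma$ be the current content of the registers. Formally, for each letter that occurs in $\sigma$, the set $K_\sigma$ contains $x_{\sigma'}$, where $\sigma'$ is the longest prefix of $\sigma$ ending in this letter. A non-adjacent pair $(x,y)$ is a test pair if, for some $\sigma\in\Sigma^h$,
\[
x\in K_\sigma\cup(A\cap X)\qquad\text{and}\qquad y\in V(F_\sigma)\cap\hY .
\]

(a) Each $x_\sigma$ has at most one neighbour $x_{\sigma'}$ with a shorter word $\sigma'$, and the vertices $y_\sigma$ induce disjoint copies of a forest. So each class induces a forest after the deletion of at most $23$ vertices.

(b) Take the tree of all words of length at most $h$, ordered by the prefix relation. The bag of $\sigma$ consists of $A$, $K_\sigma$, and the vertices $x_{\sigma'}$ for the at most three longest non-empty prefixes $\sigma'$ of $\sigma$. If $\sigma$ is non-empty, then every vertex of this bag other than $x_\sigma$ lies in the bag of the parent. At each leaf $\sigma$, attach a decomposition of width at most $1$ of the forest formed by the vertices $y_\sigma$, and add $A\cup K_\sigma$ to all its bags. This is a tree decomposition that covers all test pairs. As $x_\sigma\in K_\sigma$, its bags have at most $45+(2\rho+1)+2$ vertices.

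(c) Give each copy the box of its original. Clearly adjacent vertices receive intersecting boxes. If $x\in\hX$ and $y\in\hY$ have adjacent originals, then one of them belongs to $A$, so they share a branch and are adjacent. Hence non-adjacent vertices from different classes receive disjoint boxes.

(d) We build a word letter by letter, maintaining the following property.
\claim{extreme}{In each of the last $\eta$ dimensions, the smallest right endpoint and the largest left endpoint among the vertices $x_{\sigma'}$, with $\sigma'$ a non-empty prefix of $\sigma$, are attained in $K_\sigma$.}
The first letter is arbitrary. Given $\sigma$, choose at most $2\eta$ vertices of $K_\sigma$ that attain these extreme values. Since $|\Sigma|>2\eta$, some register holds none of them, and we append its letter. The chosen vertices remain in their registers and the new vertex is added, so \eqref{extreme} still holds.

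Let $\sigma\in\Sigma^h$ be the resulting word, let $y\in V(F_\sigma)\cap\hY$, and let $j$ be one of the last $\eta$ dimensions. Each vertex of $K_\sigma\cup(A\cap X)$ is adjacent to $y$ or forms a test pair with $y$, and so meets $y$ in dimension~$j$. For each non-empty prefix $\sigma'$ of $\sigma$, property \eqref{extreme} now gives
\[
\ell_j(y)\le\min_{x\in K_\sigma}r_j(x)\le r_j(x_{\sigma'})\quad\text{and}\quad
r_j(y)\ge\max_{x\in K_\sigma}\ell_j(x)\ge\ell_j(x_{\sigma'}).
\]
So none of the last $\eta$ dimensions separates two vertices of $F_\sigma$ from different classes. The first $11$ dimensions therefore form a cross representation of $F_\sigma$, which is a copy of~$F$.
\end{proof}

Before nesting copies of $\hF$, we reserve a private region for each test pair. It is essential that the number of dimensions needed for this does not depend on~$\rho$.

\begin{lemma}\label{regionlem}
There is an assignment of boxes in $[0,1]^{52}$ to the vertices of $\hF$, together with pairwise disjoint boxes $R_{xy}$ with non-empty interior, one for each $(x,y)\in\cT$, such that
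\begin{enumerate}[\rm(a)]
\item two vertices have disjoint boxes if and only if they are non-adjacent and lie in the same class; and
\item $R_{xy}$ is contained in the boxes of $x$ and $y$, and is disjoint from the boxes of all other vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach a pendant vertex $x'$ to each vertex $x$ of $\hF[\hX]$. By Lemma~\ref{unfoldlem}(a) and Theorem~\ref{csthm}, the resulting graph has a box representation $B$ in $Q=[0,1]^{26}$. After slightly enlarging the boxes and rescaling, we may assume that $R_x=B(x)\cap B(x')$ has non-empty interior for all $x\in\hX$. The box $R_x$ is disjoint from $B(u)$ for every $u\in\hX\sm\{x\}$. Define $B(y)$ and $R_y$ for $y\in\hY$ in the same way. Now assign $B(x)\times Q$ to $x\in\hX$ and $Q\times B(y)$ to $y\in\hY$, and put $R_{xy}=R_x\times R_y$.
\end{proof}

We are ready for the last step.

\begin{proof}[Proof of Lemma~\ref{mainlem}]
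Let $\cL=\{L_1,\dots,L_\lambda\}$, and take $\hF$ and $\cT$ from Lemmas~\ref{baselem} and~\ref{unfoldlem}. For each $s\in[\lambda]$ and each sequence $\tau=(\tau_1,\dots,\tau_{s-1})$ of test pairs, take a copy $\hF^\tau$ of $\hF$. We say that this copy has \emph{level}~$s$. For $t<s$, its \emph{$t$th anchor} is the pair of vertices that corresponds to $\tau_t$ in the copy indexed by $(\tau_1,\dots,\tau_{t-1})$.

The graph $G$ consists of these copies and of $2\rho$ further vertices $\alpha_j,\beta_j$ for $j\in[\rho]$. The latter are pairwise adjacent, except for the pairs $\alpha_j,\beta_j$. Each vertex of a copy of level $s$ is joined
\begin{itemize}
\item to $\alpha_j$ and $\beta_j$, for every $j\in[\rho]\sm L_s$; and
\item to both vertices of the $t$th anchor of the copy, for every $t<s$ with $L_t\cap L_s=\emptyset$.
\end{itemize}
There are at most $\lambda|V(\hF)|^{2\lambda}$ copies. Since $\rho$ and $\lambda$ are fixed, $G$ can be built in time polynomial in $2^k\|\cN\|$.

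For each copy, take the decomposition from Lemma~\ref{unfoldlem}(b), and add the anchors of the copy and all $\alpha_j,\beta_j$ to every bag. If the copy has level $s>1$, link its decomposition to a bag that contains its last anchor, in the decomposition of the corresponding copy of level $s-1$. This yields a tree decomposition of $G$ with bags of size at most $(2\rho+48)+2(\lambda-1)+2\rho$, as required.

\medskip
(i) Suppose that the instance has a solution, so that $\hF$ has a cross representation of dimension $11$. We represent $G$ in $\rho$ \emph{main} and $52$ \emph{auxiliary} dimensions.

In main dimension $j$, the vertices $\alpha_j$ and $\beta_j$ receive $\{0\}$ and $\{2\lambda+2\}$. In the eleven main dimensions from $L_s$, each copy of level $s$ uses the cross representation of $\hF$, scaled into $[2s,2s+1]^{11}$. All other intervals in the main dimensions are $[0,2\lambda+2]$.

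In the auxiliary dimensions, all $\alpha_j,\beta_j$ receive $[0,1]^{52}$. The copy of level $1$ uses the boxes and regions of Lemma~\ref{regionlem}. Inductively, every other copy uses these boxes and regions scaled into the region of its last anchor.

We check that this represents $G$. The vertices $\alpha_j,\beta_j$ have the correct adjacencies among themselves, and their boxes intersect that of a vertex of level $s$ exactly if $j\notin L_s$. Within one copy, the main dimensions separate the non-adjacent pairs from different classes, the auxiliary dimensions separate those from the same class, and no edge is lost.

Now let $u\in V(\hF^{\tau'})$ and $v\in V(\hF^\tau)$ with $\tau'\ne\tau$, and let $t\le s$ be the levels of these two copies. If $\tau'$ is not a prefix of $\tau$, then $u$ and $v$ are non-adjacent. Their auxiliary boxes are disjoint, as they lie in the regions of two different test pairs of one copy. Otherwise $t<s$, and the auxiliary box of $v$ lies in the region of the $t$th anchor of $\hF^\tau$. It therefore intersects the auxiliary box of $u$ exactly if $u$ belongs to this anchor. Moreover, $u$ and $v$ meet in all main dimensions exactly if $L_t\cap L_s=\emptyset$. These are the two conditions for $u$ and $v$ to be adjacent. Hence $\bx(G)\le\rho+52$.

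\medskip
(ii) Suppose that the instance has no solution, but that $G$ has a box representation of dimension $\rho+\eta$, where $\eta=\chi(\cL)-1$. Colouring each member of $\cL$ with its least element shows that $\eta\le\rho$.

By Lemma~\ref{intlem}(i), no dimension separates two of the pairs $\alpha_j,\beta_j$. We may thus assume that $\alpha_j$ and $\beta_j$ are separated in dimension $j$, for all $j\in[\rho]$. Call the other $\eta$ dimensions \emph{extra}. We claim that
\claim{waste}{in every copy of $\hF$, some test pair is separated in an extra dimension.}
Consider a copy of level $s$. By Lemma~\ref{intlem}(i), any two of its vertices meet in each dimension $j\in[\rho]\sm L_s$. So the copy is represented by the eleven dimensions in $L_s$ together with the extra dimensions. If \eqref{waste} failed for this copy, then Lemma~\ref{unfoldlem}(d) would yield a cross representation of $F$ of dimension $11$. This contradicts Lemma~\ref{baselem}(d).

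Using \eqref{waste}, choose for $s=1,\dots,\lambda$ in turn a test pair $\tau_s$ and an extra dimension $c_s$ that separates $\tau_s$ in the copy indexed by $(\tau_1,\dots,\tau_{s-1})$. If $t<s$ and $L_t\cap L_s=\emptyset$, then both vertices of the $t$th chosen pair are adjacent to both vertices of the $s$th. By Lemma~\ref{intlem}(i), this implies $c_t\ne c_s$. Hence $L_s\mapsto c_s$ colours $\cL$ with $\chi(\cL)-1$ colours so that disjoint members receive different colours, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hardthm}]
Put $\rho=d-52$, let $\cL$ consist of all $11$-element subsets of $[\rho]$, and put $w=4\rho+2|\cL|+45$. By Theorem~\ref{kneserthm}, we have $\rho+\chi(\cL)=2\rho-20=2d-124$. So an algorithm that distinguishes the two cases of the theorem decides, via Lemma~\ref{mainlem}, whether a grid instance has a solution.

Given an instance of $k\times k$ \textsc{Clique}, take as nogoods the pairs of non-adjacent cells with different first coordinates. Then $\|\cN\|=O(k^4)$, and $G$ is built in time $2^{O(k)}$. In particular $n=2^{O(k)}$. A running time of $n^{o(\log\log n)}$ is thus $2^{o(k\log k)}$, and ETH fails by Theorem~\ref{lmsthm}.

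For the second statement, suppose we seek a clique of size $\kappa$ in a graph $H$ with $M\ge2$ vertices. With logarithms to base $2$, put
\[
k=\max\{4^\kappa,\lceil\log M\rceil\}\qquad\text{and}\qquad\gamma=\lceil\log M/\log k\rceil .
\]
Then $M\le k^\gamma\le kM$ and $\kappa\gamma\le k/2+\kappa\le k$. Choose $\kappa$ disjoint blocks of $\gamma$ elements in $[k]$, and a surjection $[k]^\gamma\to V(H)$. The values of a map $\pi$ on a block then name a vertex of $H$. For any two blocks, and any assignment of values to them that names equal or non-adjacent vertices, introduce a nogood of $2\gamma$ cells that forbids this assignment.

The grid instance has a solution if and only if $H$ has a clique of size $\kappa$. Moreover, $\|\cN\|$ is polynomial in $kM$, and $2^k\le 2^{4^\kappa}\cdot 2M$. A polynomial-time algorithm for the gap problem would therefore solve \textsc{Clique} in time $f(\kappa)\cdot M^{O(1)}$.
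\end{proof}

\begin{proof}[Proof of Corollary~\ref{addcor}]
Put $\lambda=\lfloor(w-45)/46\rfloor$ and $\rho=11\lambda$, and let $\cL$ consist of $\lambda$ pairwise disjoint $11$-element subsets of $[\rho]$. Then $\chi(\cL)=\lambda$. Lemma~\ref{mainlem} yields graphs of treewidth at most $46\lambda+45\le w$ whose boxicity is either at most $11\lambda+52$ or at least $12\lambda$. For large $w$ we have $w/50<\lambda-52$, so an algorithm with additive error $w/50$ tells the two cases apart. We conclude as in the previous proof.
\end{proof}

\section{Proof of Theorem~\ref{twothm}}\label{sec:two}

The reduction above depends on a vertex being trapped \emph{between} vertices that have long been forgotten. This difficulty disappears if forgotten vertices are only ever to be kept on the left, since then it is best to put each new endpoint as far to the right as possible. We can arrange this at the price of doubling the dimension.

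An \emph{elimination tree} of $G$ is a rooted tree $T$ on $V(G)$ such that, of any two adjacent vertices of $G$, one is an ancestor of the other. We count a vertex among its own ancestors, and write $T_v$ for the subtree rooted at~$v$. A pair of vertices is \emph{vertical} if one is an ancestor of the other.

\begin{lemma}\label{dfslem}
Let $T$ be an elimination tree of $G$. Suppose that $d$-boxes are assigned to the vertices so that the boxes of a vertical pair intersect if and only if the pair is adjacent. Then one further dimension, computable in linear time, turns the assignment into a box representation of $G$.
\end{lemma}
\begin{proof}
Number $T$ in preorder, and give $v$ the interval spanned by the numbers in $T_v$. Two such intervals intersect exactly if the pair is vertical, and all edges are vertical.
\end{proof}

Call an assignment of boxes \emph{one-sided} if adjacent vertices receive intersecting boxes and if, whenever $u$ is a proper ancestor of $v$ that is not adjacent to $v$, we have $u<_iv$ for some dimension~$i$. A box representation together with its mirror image is one-sided. So the least dimension of a one-sided assignment is at most $2\bx(G)$. We show that it can be computed exactly.

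Let $A_v$ be the set of proper ancestors of $v$ that have a neighbour in $T_v$, and put $B_v=A_v\cup\{v\}$. If $v'$ is the parent of $v$, then $A_v\subseteq B_{v'}$. The \emph{width} of $T$ is $\max_v|A_v|$.

\begin{lemma}\label{onesidedlem}
Given $G$, an elimination tree $T$ of width at most $w$, and an integer $d$, one can find a one-sided assignment of $d$-boxes, or decide that there is none, in time $f(w,d)\cdot n$.
\end{lemma}

\begin{proof}
Each vertex $u$ has two \emph{symbols} $\ell(u)$ and $r(u)$, which stand for its endpoints. A linear order of symbols in which each $\ell(u)$ precedes $r(u)$ describes a family of intervals. A \emph{local order} at $v$ is a tuple $(\prec^v_1,\dots,\prec^v_d)$ of such orders on the symbols of $B_v$ that satisfies the following for each $u\in A_v$. If $u$ is adjacent to $v$, their intervals meet in all $d$ orders. If not, then $r(u)\prec^v_i\ell(v)$ for some~$i$. A family of local orders, one at each vertex, is \emph{consistent} if the local order at each non-root vertex $v$ agrees with that at its parent on the symbols of $A_v$.

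Given a consistent family, we define for each vertex $v$ and each ancestor $u$ of $v$ the \emph{trace} $(U_1,\dots,U_d)$ of $u$ at $v$. Each $U_i$ is a set of symbols of $B_v$. If $u\in B_v$, then $U_i$ consists of the symbols that follow $r(u)$ in $\prec^v_i$. Otherwise we say that $u$ is \emph{forgotten} at $v$. In this case let $(U'_1,\dots,U'_d)$ be the trace of $u$ at the parent of~$v$. Then $U_i$ consists of
\begin{itemize}
\item the symbols of $A_v$ that lie in $U'_i$; and
\item each $z\in\{\ell(v),r(v)\}$ for which all symbols of $A_v$ that follow $z$ in $\prec^v_i$ lie in $U_i'$.
\end{itemize}
The family is \emph{good} if, whenever $u$ is forgotten at $v$, the trace of $u$ at $v$ satisfies $\ell(v)\in U_i$ for some~$i$. We claim that
\claim{good}{a one-sided assignment exists if and only if there is a good family.}

Take a one-sided assignment. By enlarging the intervals slightly, we may assume that all endpoints in each dimension are distinct. Their orders then define a consistent family. By induction along the path from $u$ to $v$, the set $U_i$ contains every symbol of $B_v$ whose endpoint in dimension $i$ is larger than $r_i(u)$. Indeed, this is clear if $u\in B_v$. If $u$ is forgotten at $v$, it holds for the symbols of $A_v$ by induction. And if a symbol $z$ of $v$ lies to the right of $r_i(u)$, then so do all symbols of $A_v$ that follow $z$, whence $z\in U_i$. A vertex that is forgotten at $v$ is not adjacent to $v$, so the family is good.

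Conversely, take a good family. For each $i$ we build a list of all symbols, treating each vertex after its parent. When treating $v$, we insert first $\ell(v)$ and then $r(v)$. Each is placed immediately before the first symbol of $A_v$ that follows it in $\prec^v_i$, or at the end of the list if there is no such symbol. By consistency and induction, the list orders the symbols of $B_v$ according to $\prec^v_i$.

Moreover, for the trace of $u$ at $v$, the set $U_i$ consists of exactly those symbols of $B_v$ that follow $r(u)$ in the list. This is clear if $u\in B_v$. Otherwise $r(u)$ is already present when a symbol $z$ of $v$ is inserted, and is not a symbol of $A_v$. So $z$ is placed after $r(u)$ exactly if all symbols of $A_v$ that follow $z$ come after $r(u)$. By induction, this is the rule that defines $U_i$.

Use the positions in the $i$th list as endpoints in dimension $i$. Let $u$ be a proper ancestor of $v$. If $u\in A_v$, the pair is treated correctly by the definition of a local order. Otherwise $u$ is not adjacent to $v$, and $u<_iv$ for some $i$ because the family is good. This proves~\eqref{good}.

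It remains to find a good family. A \emph{state} at $v$ is a local order at $v$ together with a set of tuples $(U_1,\dots,U_d)$, which stands for the set of traces at $v$ of the vertices forgotten at~$v$. At the root this set is empty. The number of states at a vertex is bounded in terms of $w$ and $d$. A vertex that is forgotten at $v$ is either forgotten at the parent $v'$ or belongs to $B_{v'}\sm A_v$. In the latter case, its trace at $v'$ can be read off the local order at $v'$. Hence the state at $v'$ and the local order at $v$ determine the state at~$v$.

Call a state at $v$ \emph{feasible} if each of its tuples has $\ell(v)\in U_i$ for some $i$, and if each child of $v$ has a local order that is consistent with the one at $v$ and leads to a feasible state. A good family exists if and only if the root has a feasible state with no tuples. We compute the feasible states from the leaves upwards, recover a good family from the root downwards, and build the lists as doubly linked lists. All this takes time $f(w,d)\cdot n$.
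\end{proof}

\begin{proof}[Proof of Theorem~\ref{twothm}]
Compute a tree decomposition of width $w=\tw(G)$ and root it. By inserting nodes and contracting edges, we may assume that every node is the topmost node of exactly one vertex. Identifying each node with this vertex gives an elimination tree $T$. Its width is at most $w$, since $B_v$ is contained in the bag at~$v$.

Apply Lemma~\ref{onesidedlem} for $d=0,1,2,\dots$ until it succeeds. This happens for some $d\le2\bx(G)\le2w+4$. Lemma~\ref{dfslem} then yields a box representation of dimension $d+1$.
\end{proof}

\section{Proof of Theorem~\ref{onethm}}\label{sec:one}

With slightly more time, there is no need to forget any ancestor. The argument is that of~\cite{BCJS16}, carried out on an elimination tree of logarithmic height.

\begin{proof}[Proof of Theorem~\ref{onethm}]
Every graph of treewidth at most $w$ has a set of at most $w+1$ vertices whose removal leaves components with at most half of the vertices each, and such a set is easily found from a tree decomposition. Arrange the set as a path starting at the root, and attach below it the trees obtained recursively for the components. This gives an elimination tree $T$ in which each vertex has at most $h=(w+1)(\lfloor\log_2n\rfloor+1)$ ancestors.

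Fix $d\le w+2$. A \emph{state} at $v$ is now a $d$-tuple of linear orders on the symbols of all ancestors of $v$ that describes a box representation of the subgraph they induce. It is \emph{feasible} if, for each child of $v$, it extends to a feasible state at this child. There are at most $(2h)^{2hd}$ states at each vertex. So the feasible states can be computed from the leaves upwards in time
\[
(2h)^{O(hd)}\cdot n=n^{O(w^2(\log w+\log\log n))}.
\]

If $\bx(G)\le d$, then the root has a feasible state, as we see by restricting a box representation with distinct endpoints. Conversely, suppose that the root has a feasible state. Working downwards, choose a feasible state at each vertex that extends the state at its parent. At the same time, insert the symbols of the vertex into $d$ lists, at any positions that agree with its state. The lists define $d$-boxes that are correct on all vertical pairs, and Lemma~\ref{dfslem} gives a box representation of dimension $d+1$. It remains to take the least $d$ for which the root has a feasible state. By Theorem~\ref{csthm} it is among the values we try, and it is at most $\bx(G)$.
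\end{proof}

\section{Discussion}\label{sec:disc}

For graphs of bounded treewidth we have shown that
\begin{itemize}
\item boxicity can be approximated within a factor of $2$, plus one dimension, in linear time;
\item no smaller factor is possible in time $n^{o(\log\log n)}$, unless ETH fails; and
\item an additive error of $1$ is possible in time $n^{O(\log\log n)}$.
\end{itemize}

Theorem~\ref{hardthm} implies that the exact problem has no polynomial-time algorithm for bounded treewidth unless $\mathrm{FPT}=\mathrm W[1]$, as one would expect from the conjecture of Adiga et al.~\cite{ACS10}. It is not an NP-hardness result, and it is unlikely to become one. By Theorem~\ref{onethm}, NP-hardness of any gap of two or more, for fixed treewidth, would give every problem in NP an algorithm with running time $n^{O(\log\log n)}$.

We have not tried to optimize constants. Theorem~\ref{twothm} distinguishes boxicity at most $d$ from boxicity at least $2d+2$. Can $2d+2$ be replaced by $2d+1$, or by $2d$? It would also be good to know the smallest treewidth for which an additive error of $1$ is out of reach in polynomial time. Taking $\lambda=54$ in the proof of Corollary~\ref{addcor} shows that, unless $\mathrm{FPT}=\mathrm W[1]$, it is at most $2529$. The true value is presumably far smaller.

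Finally, the unfolding in Lemma~\ref{unfoldlem} uses little about boxes beyond the fact that a bounded number of extreme objects speak for all others. Linear orders have the same property. Does the dimension of posets whose comparability graph has bounded treewidth have a similar threshold at time $n^{\Theta(\log\log n)}$?

\end{document}
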